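# A short proof of the Luo–Xin–Zeng theorems on gaseous stars with a physical vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the local existence theorem of Luo, Xin and Zeng for spherically symmetric Euler–Poisson flows with a physical vacuum boundary, with their hypotheses and their energy. We take the Jacobian of the flow as the unknown, so that the equation involves only a Hardy average and its adjoint. Step functions then reduce it to an ordinary differential equation, and the estimates close without any spatial derivative of the unknown. We also prove their three-dimensional uniqueness theorem, and extend it from $1<\gamma\le2$ to all $\gamma>1$.

## 1. Introduction

A polytropic gas in a moving domain $\Omega(t)\subset\mathbb R^3$ satisfies
$$\partial_t\varrho+\operatorname{div}(\varrho u)=0,\qquad \varrho(\partial_tu+u\cdot\nabla u)+\nabla\varrho^\gamma=-\kappa\varrho\nabla\Psi,\qquad \Psi=-|x|^{-1}*\varrho, \tag{1}$$
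with $\gamma>1$ and $\kappa\in\{0,1\}$. The boundary $\Gamma(t)$ moves with the gas, and $\varrho=0$ there. It is a *physical vacuum* if the outer normal derivative of $\varrho^{\gamma-1}$ is finite and negative.

### Statements

In spherical symmetry, let $\rho(x)$ be the initial density and let $r(t,x)$ be the radius of the shell starting at $x\in(0,1)$. With $'=\partial_x$, the problem is
$$\rho\Big(\frac xr\Big)^2r_{tt}+(\rho^\gamma J^{-\gamma})'+x\rho\,\phi\Big(\frac xr\Big)^4=0,\qquad J=\frac{r^2r'}{x^2},\quad \phi=\frac{4\pi\kappa}{x^3}\int_0^xy^2\rho\,dy, \tag{2}$$
with $r(0,x)=x$, $r_t(0,x)=u_0(x)$ and $r(t,0)=0$.

Write $r_k=\partial_t^kr$, $\sigma=x\rho$, $\|\cdot\|_s=\|\cdot\|_{H^s(0,1)}$ and $\|\cdot\|=\|\cdot\|_0$. Let $\zeta$ be any smooth cutoff equal to $1$ near $0$ and to $0$ near $1$. The energy of Luo, Xin and Zeng [LXZ] is
$$\begin{aligned}E={}&\|\sigma r_5\|_1^2+\|r_5\|^2+\sum_{j=1}^2\Big\{\|\sigma r_{5-2j}\|_{j+1}^2+\|r_{5-2j}\|_j^2+\|r_{5-2j}/x\|_{j-1}^2\\&+\|\sigma^{3/2}\partial_x^{j+1}r_{6-2j}\|^2+\|\sigma^{1/2}\partial_x^jr_{6-2j}\|^2+\|r_{6-2j}\|_{j-1/2}^2\\&+\|r_{6-2j}/x\|_{j-1}^2+\|\zeta\sigma r_{6-2j}\|_{j+1}^2+\|\zeta r_{6-2j}\|_j^2\Big\}.\end{aligned}$$
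At $t=0$ the time derivatives are computed from the data through (2). Throughout, $\mathcal P$ denotes a polynomial with nonnegative coefficients, which may change from line to line.

**Theorem 1** ([LXZ, Theorem 3.1]). *Let $\gamma=2$. Let $\rho\in C^3[0,1]$ be positive on $[0,1)$, with $\rho(1)=0$ and $\rho'(1)<0$. If $E(0)<\infty$, then (2) has a solution on some interval $[0,T]$, and $\sup_{[0,T]}E\le\mathcal P(E(0))$.*

In [LXZ] the bound is written $2M_0$, where $M_0$ is a generic polynomial in $E(0)$.

For uniqueness no symmetry is assumed. A *classical solution* of (1) has the following properties.

- The region $\mathcal D=\{(t,x):0\le t\le T,\ x\in\Omega(t)\}$ is bounded and lies on one side of its lateral boundary, a $C^1$ hypersurface tangent to $\partial_t+u\cdot\nabla$.
- We have $u\in C^1(\overline{\mathcal D})$ and $\varrho\in C(\overline{\mathcal D})\cap C^1(\mathcal D)$. In $\mathcal D$, $\varrho>0$ and (1) holds.
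- On $\Gamma(t)$, $\varrho=0$ and the physical vacuum condition holds.

This class contains that of [LXZ, Definition 2.1].

**Theorem 2.** *For every $\gamma>1$, two classical solutions with the same initial data coincide.*

For $1<\gamma\le2$ this is [LXZ, Theorem 2.2].

### Previous work

Local existence with a physical vacuum and no gravity is due to Jang and Masmoudi [JM] and to Coutand and Shkoller [CS]. Gu and Lei [GL] and Hadžić and Jang [HJ] included gravity in three dimensions, for smoother data. Ifrim and Tataru [IT] developed a low-regularity Eulerian theory without gravity, which Liu and Luo [LL] extended to non-isentropic gases. Their uniqueness theorems cover all $\gamma>1$, under a $C^{1/2}$-type hypothesis on $\nabla\varrho^{\gamma-1}$. The weak–strong uniqueness theorem of [GJW] allows vacuum, but requires $\partial_tu+u\cdot\nabla u=0$ in the vacuum region.

I know of no proof of Theorem 1 simpler than the original one [LXZ, §§4–8 and Appendix]. That proof uses a degenerate parabolic regularization, whose solvability is referred to the method of [CS]. It then couples an energy estimate to six weighted elliptic estimates, split between the centre and the boundary.

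### What is new

1. The unknown is $J$, and the equation is integrated once in $x$. The elliptic estimates in the construction become pointwise bounds for two explicit integrals.
2. The approximate problem is a finite-dimensional ODE to which these bounds apply directly. No auxiliary PDE is solved.
3. The spatial derivatives in $E$ are recovered afterwards, outside the continuity argument.
4. The construction works for every $\gamma>1$ (Theorem 3). For $\gamma\ne2$ we use our own norm, rather than the functionals outlined in [LXZ, §§9–10].
5. For uniqueness, one explicit formula extends the enthalpy with negative values into the vacuum. A relative energy identity then finishes the proof.

Estimating time derivatives first and then using the equation is the strategy of [DH, CS, LXZ]. Piecewise constant specific volume goes back to [NR]. The relative energy method is due to Dafermos [Da] and DiPerna [Di], and our treatment of the field follows Brenier [B]. An exterior term like ours occurs in the stability theory of steady stars [R]. No result on the vacuum problem is used below.

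## 2. The integrated equation

In §§2–3, let $\gamma>1$, $\alpha=1/(\gamma-1)$ and $d=1-x$. We assume only that $\rho\approx d^\alpha$, so that $\rho^\gamma\approx d^{\alpha+1}$. Constants may depend on $\rho$, $\gamma$ and the integer $N$ below. For the functions $J,q,P,G,r,f$, a subscript $k$ means $\partial_t^k$.

Set $X=L^2(x^2\rho^\gamma dx)$ and $Y=L^2(\frac13x^4\rho\,dx)$, and define
$$Ag=\frac3{x^3}\int_0^xy^2g\,dy,\qquad Bg=\frac1{\rho^\gamma}\int_x^1y\rho g\,dy .$$
By Fubini's theorem, $\langle Bg,\psi\rangle_X=\langle g,A\psi\rangle_Y$.

Put $q=(r/x)^3$, so that $q=AJ$. Equation (2) becomes
$$(\rho^\gamma P)'=-x\rho G,\qquad P=J^{-\gamma},\quad G=\tfrac13q^{-4/3}q_{tt}-\tfrac29q^{-7/3}q_t^2+\phi q^{-4/3}. \tag{3}$$
We solve its integrated form
$$P=BG. \tag{4}$$
A solution $J$ of (4) gives the solution $r=x(AJ)^{1/3}$ of (2).

### Spaces

Fix an integer $N>\alpha+3$, so that $N\ge4$, and put
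$$a=\frac1{N-1},\qquad \theta=\frac{\alpha+1}{2N-4}<\frac12,\qquad \omega=x^{-a}d^{-\theta}.$$
For $\gamma=2$ we take $N=5$, and then $\omega=x^{-1/4}d^{-1/3}$. Let $wL^\infty$ denote the space with norm $\|g/w\|_\infty$. Define
$$\begin{aligned}X_k&=\omega^{k-1}L^\infty&&(1\le k\le N-1),&X_N&=X,\\ Y_k&=x^{-3a(k-1)/2}\,d^{-\theta(k-3)_+}L^\infty&&(1\le k\le N),&Y_{N+1}&=Y.\end{aligned}$$
We will measure $J_k$ in $X_k$ and $q_k$ in $Y_k$. Note that $X_1=Y_1=L^\infty$.

Fix $\varepsilon\in(0,1)$ with $2\theta(1+\varepsilon)<1$. Then
$$\omega^{N-1+\varepsilon}\in X,\qquad x^{-2}d^{-\theta(N-3)}\in Y, \tag{5}$$
since the two integrands are comparable to $x^{-2a\varepsilon}d^{-2\theta(1+\varepsilon)}$ and $d^{2\theta-1}$. In particular, both scales of spaces increase with $k$.

Let $S_n$ be the space of functions that are constant on each of $2^n$ equal cells of $(0,1)$. Let $\Pi$ be the orthogonal projection of $X$ onto $S_n$.

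**Lemma 1.** *The maps $A:X_k\to Y_k$ and $\Pi:X_k\to X_k$ for $1\le k\le N$, and $B:Y_{k+2}\to X_k$ for $1\le k\le N-1$, are bounded, uniformly in $n$.*

*Proof.* Take $g$ of norm one in the relevant space.

For $A$ and $k<N$, use
$$d(y)^{-\theta(k-1)}\le d(x)^{-\theta(k-3)_+}d(y)^{-2\theta}\qquad(y\le x)$$
and integrate, recalling that $2\theta<1$. For $k=N$, Cauchy–Schwarz gives
$$|Ag|\lesssim x^{-3}\Big(\int_0^xy^2d^{-\alpha-1}dy\Big)^{1/2}\lesssim x^{-3/2}d^{-\alpha/2}.$$
This suffices because $\theta(N-3)=\frac{\alpha+1}2-\theta>\frac\alpha2$.

For $B$ and $k\le N-2$,
$$|Bg|\lesssim d^{-\alpha-1}\int_x^1y^{-1/2}d^{\alpha-\theta(k-1)}dy\lesssim d^{-\theta(k-1)}.$$
For $k=N-1$, Cauchy–Schwarz gives
$$|Bg|\lesssim d^{-\alpha-1}\Big(\int_x^1y^{-2}d^\alpha dy\Big)^{1/2}\lesssim x^{-1/2}d^{-(\alpha+1)/2}\le\omega^{N-2}.$$

Finally, $\Pi$ is a contraction on $X$, and it averages over each cell against $x^2\rho^\gamma dx$. For $k<N$, the average of $\omega^{k-1}$ on a cell is at most a constant times its infimum there. On the two end cells this follows by integrating powers. On every other cell $\omega$ varies by a bounded factor. ∎

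**Lemma 2.** *Let $m\ge2$, $k_i\ge1$ and $k_1+\dots+k_m\le k+1$. Multiplication is bounded from $X_{k_1}\times\dots\times X_{k_m}$ to $X_k$ if $k\le N$, and from $Y_{k_1}\times\dots\times Y_{k_m}$ to $Y_k$ if $k\le N+1$.*

*Proof.* If one factor lies in the Hilbert space at the top of its scale, there is only one other factor, and it is bounded. Otherwise multiply the weights, using
$$\sum(k_i-1)\le k-1,\qquad \sum(k_i-3)_+\le(\min(k,N)-3)_+ .$$
When the target is $X$ or $Y$, conclude by (5) and $3aN/2\le2$. ∎

### The differentiated nonlinearities

Suppose $\frac12\le J\le2$, so that also $\frac12\le q\le2$. Set
$$K=1+\sum_{k=1}^N\|J_k\|_{X_k}+\|q_{N+1}\|_Y .$$
By Lemma 1, $\|q_k\|_{Y_k}\lesssim K$ for $1\le k\le N+1$. For $k\ge1$ the chain rule gives
$$P_k=-bJ_k+C_k,\qquad G_k=c\,q_{k+2}+D_k,\qquad b=\gamma J^{-\gamma-1},\quad c=\tfrac13q^{-4/3}. \tag{6}$$
The remainders are sums of monomials, whose coefficients are smooth functions of $J$ or of $(q,\phi)$.

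- A monomial of $C_k$ has at least two factors $J_i$, $i\ge1$, of total order $k$.
- A monomial of $D_k$ either has at least two factors $q_i$, $i\ge1$, of total order $k+2$, or comes from gravity and has total order $k$.

A time derivative raises the total order by one. Lemma 2 therefore gives
$$\begin{aligned}\|C_k\|_{X_k}+\|\partial_tC_k\|_{X_k}+\|D_k\|_{Y_{k+1}}&\le\mathcal P(K)&&(1\le k\le N),\\ \|\partial_tD_k\|_{Y_{k+2}}&\le\mathcal P(K)&&(1\le k\le N-1).\end{aligned} \tag{7}$$

## 3. Existence for every $\gamma>1$

The data are functions $j_1,\dots,j_N,z$ with
$$K_0=1+\sum_{k=1}^N\|j_k\|_{X_k}+\|z\|_Y<\infty .$$
Let $P_k^0$ and $G_k^0$ be the results of substituting $J=q=1$, $J_i=j_i$, $q_i=Aj_i$ and $q_{N+1}=z$ into the formulas for $P_k$ and $G_k$. Call the data *admissible* if
$$P_k^0=BG_k^0\qquad(0\le k\le N-1).$$
This says that they are the initial time derivatives dictated by (4).

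**Theorem 3.** *For admissible data, (4) has a solution on an interval $[0,T]$, with $T=T(K_0)>0$. It satisfies $\frac12\le J\le2$, $J(0)=1$, $q_k(0)=Aj_k$ for $1\le k\le N$, and $K(t)\le\mathcal P(K_0)$ for almost every $t$.*

*Proof.* **Step 1: the ODE.** We project (4) onto $S_n$, and add a small force so that the initial time derivatives are the ones we want.

Put $j_k^n=\Pi j_k$ for $k\le N$. By martingale convergence, $j_k^n\to j_k$ in $X$ and almost everywhere. Hence $Aj_k^n\to Aj_k$ in $Y_N$. Choose $j_{N+1}^n\in S_n$ so that $Aj_{N+1}^n$ is the orthogonal projection of $z$ onto $AS_n$ in $Y$. Then $Aj_{N+1}^n\to z$ in $Y$, because each $g\in C_c^\infty(0,1)$ is the uniform limit of $A\Pi(g+xg'/3)$.

Evaluate $P-\Pi BG$ on the polynomial
$$\tilde J=1+\sum_{k=1}^{N+1}j_k^n\frac{t^k}{k!},$$
and let $R_i\in S_n$ be its $i$-th time derivative at $t=0$, for $0\le i\le N-1$. Then
$$\|R_0\|_\infty+\sum_{i=1}^{N-1}\|R_i\|_{X_i}\le\mathcal P(K_0),\qquad R_i\to0\ \text{ in }X\ \text{ as }n\to\infty. \tag{8}$$
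The bound follows from Lemma 1 and (7). For the limit, note that $P_i(0)$ and $G_i(0)-\frac13q_{i+2}(0)$ converge almost everywhere and are dominated by multiples of the two functions in (5). So $P_i(0)\to P_i^0$ in $X$ and $G_i(0)\to G_i^0$ in $Y$. Thus $R_i\to P_i^0-BG_i^0=0$.

Let $\omega_n\in S_n$ equal the infimum of $\omega$ on each cell. Since $R_i$ is a step function, (8) gives $|R_i|\le\mathcal P(K_0)\omega_n^{i-1}$ for $i\ge1$. Take a smooth $\chi$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$, and define
$$f(t)=R_0+\chi(t\omega_n)\sum_{i=1}^{N-1}R_i\frac{t^i}{i!}\ \in S_n .$$
For $1\le k\le N+1$ we have $|f_k|\le\mathcal P(K_0)\,\omega_n^{k-1}\mathbf 1_{\{t\omega_n\le1\}}$. On the set $\{t\omega_n\le1\}$ we also have $\omega_n^N\le t^{\varepsilon-1}\omega^{N-1+\varepsilon}$. So (5) yields
$$\|f_k\|_{X_k}\le\mathcal P(K_0)\quad(1\le k\le N),\qquad \|f_{N+1}\|_X\le t^{\varepsilon-1}\mathcal P(K_0). \tag{9}$$
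By (8), $f\to0$ in $X$, uniformly for $0\le t\le1$.

Now solve, for $J(t)\in S_n$,
$$P=\Pi BG+f,\qquad J(0)=1,\quad J_t(0)=j_1^n. \tag{10}$$
No projection is needed on the left, since a power of a step function is a step function. The acceleration enters through $\Pi B(cAJ_{tt})$, and
$$\langle\Pi B(cA\psi),\psi\rangle_X=\langle cA\psi,A\psi\rangle_Y>0\qquad(0\ne\psi\in S_n).$$
So (10) is a smooth second-order ODE as long as $J>0$. The polynomial $\tilde J$ satisfies it up to $O(t^N)$. Hence $J_k(0)=j_k^n$ for $1\le k\le N+1$, and $K(0)\lesssim K_0$.

**Step 2: uniform bounds.** Work with $t\le1$ on an interval where $\frac12\le J\le2$. Put $\bar K(t)=K_0+\sup_{[0,t]}K$. Call a quantity *controlled* if it is at most
$$\mathcal P(K_0)+t^\varepsilon\mathcal P(\bar K(t)),$$
with polynomials independent of $n$. Sums and products of controlled quantities are controlled.

Differentiating (10) $k$ times gives
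$$bJ_k+\Pi B(c\,q_{k+2}+D_k)=F_k,\qquad F_k=C_k-f_k. \tag{11}$$
By (7), (9) and integration in time, $\|F_k\|_{X_k}$ is controlled for $k\le N$, and $\|D_k\|_{Y_{k+2}}$ is controlled for $k\le N-1$.

Take $k=N$ in (11) and pair it in $X$ with $J_{N+1}\in S_n$. Since $B$ is the adjoint of $A$, we obtain
$$\begin{aligned}\frac d{dt}\Big[&\tfrac12\langle bJ_N,J_N\rangle_X+\tfrac12\langle cq_{N+1},q_{N+1}\rangle_Y-\langle F_N,J_N\rangle_X\Big]\\&=\tfrac12\langle b_tJ_N,J_N\rangle_X+\tfrac12\langle c_tq_{N+1},q_{N+1}\rangle_Y-\langle\partial_tF_N,J_N\rangle_X-\langle D_N,q_{N+1}\rangle_Y .\end{aligned}$$
We have $|b_t|+|c_t|\lesssim K$. By (7) and (9), the right side is at most $t^{\varepsilon-1}\mathcal P(\bar K)$. Integrate, and apply Young's inequality to $\langle F_N,J_N\rangle_X$. This shows that $\|J_N\|_X$ and $\|q_{N+1}\|_Y$ are controlled.

For $1\le k\le N-1$, equation (11) and Lemma 1 give
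$$\|J_k\|_{X_k}\lesssim\|q_{k+2}\|_{Y_{k+2}}+\|D_k\|_{Y_{k+2}}+\|F_k\|_{X_k}.$$
Also $\|q_{k+2}\|_{Y_{k+2}}\lesssim\|J_{k+2}\|_{X_{k+2}}$ when $k+2\le N$. Descending from $k=N-1$ to $k=1$, we find that $K$ is controlled. Thus there are fixed polynomials $\mathcal P_0,\mathcal P_1$ such that
$$\bar K(t)\le\mathcal P_0(K_0)+t^\varepsilon\mathcal P_1(\bar K(t)),\qquad |J-1|\le t\bar K(t).$$
Let $L=\mathcal P_0(K_0)+1$, and choose $T\le1$ with $T^\varepsilon\mathcal P_1(L)<1$ and $TL<\frac12$. By continuity, the solution $J^n$ of (10) exists on $[0,T]$ and satisfies $\bar K\le L$ and $|J^n-1|\le\frac12$.

**Step 3: the limit.** For $k\le2$, the functions $q_k^n$ and their derivatives
$$\partial_tq_k^n=q^n_{k+1},\qquad (q_k^n)'=3(J_k^n-q_k^n)/x$$
are uniformly bounded on compact subsets of $[0,T]\times(0,1)$. By Arzelà–Ascoli, along a subsequence $q^n,q^n_t,q^n_{tt}$ converge locally uniformly to some $q,q_t,q_{tt}$.

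By dominated convergence, $G^n(t)\to G(t)$ in $Y$ for each $t$. Then (10) gives $P^n(t)\to BG(t)$ in $X$. Therefore $J^n(t)=P^n(t)^{-1/\gamma}$ converges in $X$ to a function $J(t)$ with $q=AJ$ and $J^{-\gamma}=BG$.

The bounds on time derivatives pass to the limit by weak-* compactness. The initial values pass to the limit because the $q_k^n$, $k\le N$, are uniformly Lipschitz in time with values in $Y$. ∎

## 4. Proof of Theorem 1

Now $\gamma=2$ and $N=5$, so $\sigma\approx xd$ and $X=L^2(\sigma^2dx)$. The weight of $Y_4$ is $x^{-9/8}d^{-1/3}$, and therefore
$$xY_4\subset L^2. \tag{12}$$
It remains to translate between $E$ and $K$. Every membership asserted in this section comes with a polynomial bound on the norm.

For $s\in\{0,\frac12\}$ define
$$\|g\|_{V_s}=\|d^sg\|+\|xd^{1+s}g'\|,\qquad \|g\|_{W_s}=\|g\|_{V_s}+\|g'\|_{V_s},$$
and set
$$Z_0=Z_1=W_0,\qquad Z_2=W_{1/2},\qquad Z_3=V_0,\qquad Z_4=V_{1/2}.$$
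Call $g$ *regular* at a given time if $\partial_t^kg\in Z_k$ for $0\le k\le4$. At $t=0$ the time derivatives may be formal.

**Lemma 3.**

(a) *$Z_k\subset X_k$ for $1\le k\le4$.*

(b) *Regularity is preserved by products, by real powers of functions with values in $[\frac14,4]$, and by the averages $A$ and $A_0g=x^{-1}\int_0^xg$.*

(c) *If $E<\infty$, then $r_1,\dots,r_4$ vanish at $x=0$. Whenever they vanish there,*
$$E\approx\sum_{k=1}^4\|r_k'\|_{Z_k}^2+\|r_5\|^2+\|\sigma r_5'\|^2 .$$

*Proof.* (a) The one-dimensional Sobolev inequality on the interval of length $xd$ centred at $x$ gives
$$|g|\lesssim(xd)^{-1/2}d^{-s}\|g\|_{V_s}. \tag{13}$$
This settles $k=3,4$. For $g\in W_s$, apply (13) to $g'$ and integrate. Then $g$ is bounded if $s=0$, and $|g|\lesssim1+|\log d|$ if $s=\frac12$. This settles $k=1,2$, and also shows that $Z_1\subset Z_2\subset Z_3\subset Z_4$.

(b) By the same bounds, $d^sg$ and $xd^{1+s}g'$ are bounded for $g\in W_s$. Hence $W_0V_s\subset V_s$ and $W_sV_0\subset V_s$. By Leibniz's rule, $W_0W_s\subset W_s$. Thus
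$$Z_1Z_k\subset Z_k,\qquad Z_2Z_2\subset Z_2Z_3\subset Z_4 .$$
These cover all products of total order at most four. If $g\in W_0$ and $\Phi$ is smooth on a compact interval containing its range, then $\Phi(g)'=\Phi'(g)g'\in V_0$, so $\Phi(g)\in W_0$. The chain rule now handles powers.

For $0<\tau\le1$, the inequality $d(x)\le d(\tau x)$ gives $\|g(\tau\,\cdot)\|_{Z_k}\le\tau^{-1/2}\|g\|_{Z_k}$. Apply Minkowski's inequality to
$$Ag=3\int_0^1\tau^2g(\tau\,\cdot)\,d\tau,\qquad A_0g=\int_0^1g(\tau\,\cdot)\,d\tau .$$

(c) If $E<\infty$ and $k\le4$, then $r_k\in H^1$ near $0$ and $r_k/x\in L^2$. So $r_k$ vanishes at $0$. The norm $\|r_k'\|_{Z_k}$ is equivalent to the sum of the $L^2$ norms of the following functions.

| $k$ | functions |
|---|---|
| 1 | $r_1',\ \ r_1'',\ \ xd\,r_1'''$ |
| 2 | $d^{1/2}r_2',\ \ d^{1/2}r_2'',\ \ xd^{3/2}r_2'''$ |
| 3 | $r_3',\ \ xd\,r_3''$ |
| 4 | $d^{1/2}r_4',\ \ xd^{3/2}r_4''$ |

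By Leibniz's rule, $E$ bounds these norms and $\|\sigma r_5'\|$. For $k=2,4$ one uses the terms containing $\zeta$ near the origin.

Conversely, these norms bound $\|r_k\|$ by integration from $0$. Leibniz's rule then bounds every integer-order term of $E$, except for the terms $r_k/x$ near the origin. Those are covered by (b), since $r_k/x=A_0r_k'$. The two fractional norms follow by applying
$$\|g\|_{1/2}\lesssim\|\sigma^{1/2}g\|+\|\sigma^{1/2}g'\|$$
to $r_4$ and $r_2'$. Near each endpoint, this standard inequality is the $H^1\to H^{1/2}$ trace theorem for a radial function on a disc, restricted to a radius. ∎

**Lemma 4.** *We have $\|xAg\|\lesssim\|g\|_X$. If $m\in\{2,3\}$ and $\psi=\rho^{-m}\int_x^1\rho^{m-1}g\,dy$, then $\|\psi\|_{V_s}\lesssim\|xd^sg\|$.*

*Proof.* We use Hardy's inequalities
$$\Big\|x^{-1}\int_0^xg\Big\|\le2\|g\|,\qquad \Big\|\int_x^1g\Big\|\le2\|xg\|,$$
and their reflections under $x\mapsto1-x$. Apply them on each half of $(0,1)$ to the pointwise bounds
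$$|xAg|\le\frac3x\int_0^xy|g|\,dy,\qquad d^s|\psi|\lesssim\frac1d\int_x^1d^s|g|\,dy .$$
The bound for $xd^{1+s}\psi'$ then follows from $\rho\psi'=-g-m\rho'\psi$. ∎

### The data are admissible

Work at $t=0$, where $r=x$, and suppose $E(0)<\infty$. By Lemma 3, $r'$ and $r/x=A_0r'$ are regular. Hence so are $J=(r/x)^2r'$, $q$ and $P$. In particular, $j_k:=J_k\in X_k$ for $k\le4$. By Lemma 2, modulo $X_4$,
$$j_5:=J_5\equiv r_5'+2r_5/x,\qquad q_5\equiv3r_5/x .$$
So both lie in $X$.

For $k\le5$, the identity $(x^3q_k)'=3x^2j_k$ shows that $q_k-Aj_k$ is a multiple of $x^{-3}$. The multiple is zero, because $xq_k$ and $xAj_k$ are square integrable near $0$.

The formal derivatives satisfy $(\rho^2P_k)'=-x\rho G_k$ for $k\le3$, by their definition. Define $z=q_6$ by the same equation with $k=4$. Since $P_4\in V_{1/2}$,
$$x^2d^{1/2}G_4=-xd^{1/2}(\rho P_4'+2\rho'P_4)\in L^2 .$$
Thus $G_4\in Y$, and $z=3(G_4-D_4)\in Y$ by Lemma 2. For $k\le4$ we have $\rho^2P_k\to0$ as $x\to1$, by (13). Integration gives $P_k=BG_k$.

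The data are therefore admissible, with $K_0\le\mathcal P(E(0))$. Theorem 3 gives a solution $r=xq^{1/3}$ of (2) with the prescribed initial values.

### The solution has bounded energy

For almost every $t$ we have $K(t)\le\mathcal P(K_0)$ and $P_k=BG_k$ for $k\le4$. We show that $P$ is regular at such times. Lemma 4 with $m=2$ gives
$$\|P_k\|_{V_s}\lesssim\|x^2d^sG_k\|.$$
Since $G_4\in Y$, we get $P_4\in V_{1/2}$. For $1\le k\le3$ we have $xG_k\in L^2$, by (6), (7), (12) and $\|xq_5\|\lesssim\|J_5\|_X$. So $P_1,P_2,P_3\in V_0$.

One more derivative is needed for $k=1,2$. Put $s=(k-1)/2$. Differentiating $\rho P_k'+2\rho'P_k=-xG_k$ gives
$$(\rho^3P_k')'=-\rho^2\big[(xG_k)'+2\rho''P_k\big].$$
Also $\rho^3P_k'=-\rho^2(xG_k+2\rho'P_k)\to0$ as $x\to1$. By Lemma 4 with $m=3$, it suffices to show that $xd^s(xG_k)'\in L^2$.

The operator $x\partial_x$ sends $q_i$ to $3(J_i-q_i)$, and sends $\phi$ to the bounded function $4\pi\kappa\rho-3\phi$. For $1\le i\le4$, both $J_i$ and $q_i=AJ_i$ are $O(\omega^{i-1})$, since $\omega(\tau x)\le\tau^{-1/4}\omega(x)$. The description of the monomials in (6) therefore gives
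$$|G_k|+|xG_k'|\le\mathcal P(K)\big(|J_{k+2}|+|q_{k+2}|+\omega^k\big)\le\mathcal P(K)\big(|P_{k+2}|+|q_{k+2}|+\omega^k\big).$$
After multiplication by $xd^s$, each of the last three terms is in $L^2$. For the first, use $P_{k+2}\in V_s$. For the second, use (12). The third becomes $x^{3/4}d^{-1/3}$ or $x^{1/2}d^{-1/6}$. Hence $P_1\in Z_1$ and $P_2\in Z_2$. Finally, $P=1+\int_0^tP_1\in Z_0$.

So $P$ is regular. By Lemma 3(b), so are $J=P^{-1/2}$, $q=AJ$ and $r'=Jq^{-2/3}$. For $k\le4$, the function $r_k=x\,\partial_t^kq^{1/3}=O(x\omega^3)$ vanishes at $x=0$. At the top order, Lemma 2 gives
$$r_5\in\tfrac13xq^{-2/3}q_5+xY_4,\qquad r_5'\in q^{-2/3}J_5-\tfrac23Jq^{-5/3}q_5+X_4 .$$
Thus $r_5$ and $\sigma r_5'$ lie in $L^2$.

Lemma 3(c) now gives $E(t)\le\mathcal P(E(0))$ for almost every $t$. The functions $r_1,\dots,r_5$ are continuous in time with values in $L^2_{\rm loc}(0,1)$. By lower semicontinuity, the bound holds for every $t\in[0,T]$. ∎

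## 5. Proof of Theorem 2

Let $(\varrho,u,\Psi)$ and $(\bar\varrho,U,\bar\Psi)$ be classical solutions with the same data, with densities extended by zero. In this section $\Omega(t)$ and $\Gamma(t)$ refer to the second solution, and constants may depend on both. The set of times at which they agree is closed. So it suffices to prove agreement for a short time after any such time, which we take to be $0$.

Let $h=\frac\gamma{\gamma-1}\bar\varrho^{\gamma-1}$ and $\mathrm D=\partial_t+U\cdot\nabla$. In $\Omega(t)$,
$$\mathrm DU+\nabla h+\kappa\nabla\bar\Psi=0,\qquad \mathrm Dh+(\gamma-1)h\operatorname{div}U=0. \tag{14}$$
These equations show that $h$ is $C^1$ up to the boundary. Hence $\bar\varrho$ is Hölder continuous on $\mathbb R^3$, and $\nabla^2\bar\Psi$ is bounded by the classical formula for the Newtonian potential [GT, Lemma 4.2]. The same holds for the other solution.

**Lemma 5.** *For a short time, $U$ and $h$ have Lipschitz extensions $U$ and $H$ to a neighbourhood of $\overline{\Omega(t)}$ with the following property. Outside $\overline{\Omega(t)}$ we have $H<0$, and the residuals*
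$$M=\mathrm DU+\nabla H+\kappa\nabla\bar\Psi,\qquad \mu=\mathrm DH+(\gamma-1)H\operatorname{div}U$$
*satisfy $|M|^2+|\mu|\lesssim|H|$.*

*Proof.* Let $\eta(t,y)$ be the flow of $U$. For $y\in\Gamma(0)$ put $g(t,y)=\nabla h(t,\eta(t,y))$. This vector is normal to $\Gamma(t)$, and
$$g=-\eta_{tt}-\kappa\nabla\bar\Psi(t,\eta). \tag{15}$$
By (14), $h(t,\eta)=\beta\,h(0,y)$, where
$$\beta=\exp\Big(-(\gamma-1)\int_0^t\operatorname{div}U(\tau,\eta)\,d\tau\Big).$$
Differentiate this in $y$ at a boundary point. Since $h(0,y)=0$ there, only the continuity of $\beta$ is needed, and we get $g=\beta(\nabla\eta)^{-\mathsf T}\nabla h(0,y)$. So $g$ is Lipschitz in $t$.

Choose a smooth vector field $n$ pointing strictly outward on $\Gamma(0)$. By the physical vacuum condition, $\lambda=n(y)\cdot g$ is negative and bounded away from zero for small $t$. For small $t$ and $s>0$, the formula
$$x=\eta(t,y)+s\,n(y),\qquad y\in\Gamma(0),$$
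gives $C^1$ coordinates on an exterior collar. There define
$$U=\eta_t(t,y),\qquad H=\sqrt s\int_t^{t+\sqrt s}\lambda(\tau,y)\,d\tau. \tag{16}$$
In these coordinates $\mathrm D=\partial_t$. Since $\lambda$ is Lipschitz in $t$,
$$-H\approx s,\qquad \partial_tH=O(s),\qquad \partial_sH=\lambda+O(\sqrt s).$$
By (15), the integral in (16) equals
$$-n(y)\cdot\Big[\eta_t(t+\sqrt s,y)-\eta_t(t,y)+\kappa\int_t^{t+\sqrt s}\nabla\bar\Psi(\tau,\eta)\,d\tau\Big].$$
This is uniformly Lipschitz in $y$, so $\partial_yH=O(\sqrt s)$.

On the other hand, $g\cdot\partial_sx=\lambda$ and $g\cdot\partial_yx=O(s)$. Comparing derivatives gives $\nabla H=g+O(\sqrt s)$. With (15), this yields $M=O(\sqrt s)$. Also $\mu=O(s)$. Both extensions are continuous across $\Gamma(t)$ and have bounded derivatives on each side, so they are Lipschitz. ∎

Multiply $U$ and $H$ by a cutoff equal to $1$ near $\overline{\Omega(0)}$. For a short time both gases stay where the cutoff equals $1$. Put $w=u-U$ and
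$$Q=\frac{\varrho^\gamma}{\gamma-1}-\varrho H+\bar\varrho^\gamma,\qquad \mathcal E=\int_{\mathbb R^3}\Big(\tfrac12\varrho|w|^2+Q\Big).$$
In $\Omega(t)$, $Q$ is the first-order Taylor remainder at $\bar\varrho$ of the strictly convex function $\varrho^\gamma/(\gamma-1)$. Outside, $Q=\varrho^\gamma/(\gamma-1)+\varrho|H|$. So $Q\ge0$, with equality only where $\varrho=\bar\varrho$. The residuals vanish in $\Omega(t)$, so Lemma 5 gives
$$\varrho(|M|^2+|\mu|)\lesssim Q. \tag{17}$$

For Lipschitz $\xi$ we have $\frac d{dt}\int\varrho\xi=\int\varrho(\mathrm D\xi+w\cdot\nabla\xi)$. With $\psi=\Psi-\bar\Psi$, the equations give
$$\begin{aligned}\frac d{dt}\int\tfrac12\varrho|w|^2&=\int\varrho^\gamma\operatorname{div}w+\int\varrho w\cdot(\nabla H-M-w\cdot\nabla U-\kappa\nabla\psi),\\ \frac d{dt}\int\Big(\frac{\varrho^\gamma}{\gamma-1}+\bar\varrho^\gamma\Big)&=-\int\varrho^\gamma\operatorname{div}u-(\gamma-1)\int\bar\varrho^\gamma\operatorname{div}U,\\ -\frac d{dt}\int\varrho H&=\int\varrho\big((\gamma-1)H\operatorname{div}U-\mu-w\cdot\nabla H\big).\end{aligned}$$
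There are no boundary terms, since the densities vanish on their boundaries. Adding these identities and using (17),
$$\begin{aligned}\frac{d\mathcal E}{dt}&=-(\gamma-1)\int Q\operatorname{div}U-\int\varrho\mu-\int\varrho w\cdot(M+w\cdot\nabla U+\kappa\nabla\psi)\\&\lesssim\mathcal E+\int|\nabla\psi|^2 .\end{aligned}$$

Finally, $\Delta\psi=4\pi(\varrho-\bar\varrho)$, and the two continuity equations give
$$\frac1{8\pi}\frac d{dt}\int|\nabla\psi|^2=-\int\varrho w\cdot\nabla\psi-\frac1{4\pi}\int\Delta\psi\;U\cdot\nabla\psi\lesssim\mathcal E+\int|\nabla\psi|^2 .$$
In the last step we integrated by parts, using
$$\Delta\psi\,\nabla\psi=\operatorname{div}\big(\nabla\psi\otimes\nabla\psi-\tfrac12|\nabla\psi|^2I\big).$$
Both $\mathcal E$ and $\psi$ vanish initially, so Gronwall's inequality gives $\mathcal E=0$. Hence $\varrho=\bar\varrho$, the domains coincide, and $u=U$ in them. ∎

**Remark 1.** The proof uses $C^1$ regularity only near the boundary, and Lipschitz regularity suffices elsewhere. It therefore also covers [LXZ, Remark 2.3].

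**Remark 2.** The argument in [LXZ, §2] corresponds to taking $H=0$ in the vacuum. With that choice, $M$ tends to $-\nabla h\ne0$ at the boundary. The term $\int\varrho w\cdot M$ does not appear in the relative entropy identity there, and I do not see how to bound it by that relative entropy. Formula (16) is designed to control this term.
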